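\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathcal S_{Lh}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Koebe constants]{Koebe constants of logharmonic and exterior harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koebe's one-quarter theorem has counterparts for univalent logharmonic mappings of the disk and for univalent harmonic mappings of its exterior. The known constants, $1/16$ and $16$, are not sharp. We show that the best constants are $e^{-2}$ and $2\pi$. The first result settles the covering conjecture of Liu and Ponnusamy, and we determine the cases of equality. We then turn to their logharmonic Bieberbach conjecture. We prove it up to an absolute constant, and in its exact form for all but finitely many coefficients of each mapping.
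\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: what becomes of Koebe's quarter}

A conformal map $f(z)=z+\cdots$ of the unit disk $\D$ covers the disk of radius $1/4$. Equivalently, a conformal map $f(z)=z+O(1)$ of $\Delta=\{|z|>1\}$ omits a set of diameter at most $4$. An inversion of the target takes one statement into the other. Harmonicity does not survive inversion, so for harmonic mappings Koebe's theorem splits into separate problems. This paper solves two of them. Its main results are Theorems~\ref{cover}, \ref{coef} and~\ref{ext}.

\subsection{Two Relatives of Conformal Mappings}
Throughout, $\T=\partial\D$ and $m$ is the normalized arclength measure on $\T$. Double integrals are taken with respect to area.

\subsubsection{Harmonic mappings}
A sense-preserving harmonic mapping solves the equation $\overline{f_{\bar z}}=\omega f_z$, where $\omega$ is analytic and $|\omega|<1$. Clunie and Sheil-Small~\cite{CS} showed that a univalent solution in $\D$ with $f(z)=z+O(|z|^2)$ covers the disk of radius $1/16$. The sharp radius $1/6$ was recently obtained by Zhong~\cite{Zh}. Our first class consists of mappings with a pole.

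\begin{definition}
The class $\Sigma_H$ consists of the univalent sense-preserving harmonic mappings $f\colon\Delta\to\C$ such that
\[
f(z)=z+A\log|z|+c_0+O(1/|z|),\qquad z\to\infty,
\]
for some $A,c_0\in\C$. We write $E_f=\C\setminus f(\Delta)$ for the omitted set.
\end{definition}

\subsubsection{Logharmonic mappings}
These mappings, studied by Abdulhadi and Bshouty~\cite{AB}, solve the nonlinear equation
\begin{equation}\label{lh}
\overline{f_{\bar z}}/\bar f=\omega\, f_z/f,\qquad \omega\ \text{analytic},\quad|\omega|<1 .
\end{equation}

\begin{definition}
The class $\SL$ consists of the univalent solutions of~\eqref{lh} in $\D$ of the form
\[
f(z)=z\,h(z)\,\overline{g(z)},\qquad h(z)=\exp\sum_{n\ge1}a_nz^n,\quad g(z)=\exp\sum_{n\ge1}b_nz^n .
\]
We write $d_f$ for the radius of the largest disk centered at $0$ that is contained in $f(\D)$.
\end{definition}

Thus $\log f$ is a harmonic embedding of the punctured disk into the cylinder $\C/2\pi i\mathbb Z$. The mappings with $g\equiv1$ form the classical class $S$. We refer to~\cite{AA} for a survey.

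\subsection{The Hengartner--Schober Bound (1987)}
Suppose $f\in\Sigma_H$ omits the origin. Hengartner and Schober~\cite{HS} proved that
\begin{equation}\label{hs}
E_f\subset\{|w|\le16\}\qquad\text{and}\qquad|c_0|\le16 .
\end{equation}
For conformal maps the best constants are $4$ and $2$. To our knowledge, the best constants for $\Sigma_H$ have not been determined before.

\subsection{The Liu--Ponnusamy Conjectures (2018)}
The role of the Koebe function in $\SL$ is played by
\begin{equation}\label{koebe}
f_0(z)=z\,\frac{1-\bar z}{1-z}\,\exp\Big(\re\frac{4z}{1-z}\Big),\qquad a_n=2+\frac1n,\quad b_n=2-\frac1n .
\end{equation}
By a \emph{rotation} of $f$ we mean a mapping $\bar\lambda f(\lambda z)$ with $\lambda\in\T$. The function $f_0$ is extremal for growth and coefficients among mappings with starlike image, which have an explicit integral representation~\cite{AM,LP}. For the whole class the known covering estimate is $d_f\ge1/16$, see~\cite{AA}. Liu and Ponnusamy~\cite{LP} proposed the following.

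\begin{conjecture}[Covering]\label{c1}
Every $f\in\SL$ satisfies $d_f\ge e^{-2}$.
\end{conjecture}

\begin{conjecture}[Coefficients]\label{c2}
For every $f\in\SL$ and $n\ge1$,
\begin{equation}\label{bieb}
|a_n|\le2+\frac1n,\qquad|b_n|\le2-\frac1n .
\end{equation}
\end{conjecture}

Starlike mappings also satisfy $|a_n-b_n|\le2/n$. That inequality cannot extend to $\SL$, because it fails for the logarithmic coefficients of the class $S$, see~\cite{Du}.

\subsection{The Sharp Constants}
Our first theorem confirms Conjecture~\ref{c1}.

\begin{theorem}\label{cover}
If $f\in\SL$, then $f(\D)$ contains the disk $\{|w|<e^{-2}\}$. The equality $d_f=e^{-2}$ holds if and only if $f$ is a rotation of $f_0$.
\end{theorem}

\begin{corollary}\label{growth}
If $f\in\SL$ and $|z|=r<1$, then
\[
r\exp\Big(\frac{-4r}{1+r}\Big)\le|f(z)|\le r\exp\Big(\frac{4r}{1-r}\Big).
\]
Moreover, $|a_n+b_n|\le4$ for all $n\ge1$. All these bounds are attained by $f_0$.
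\end{corollary}

The individual coefficients lie deeper, since they depend on $\arg f$ as well as on $|f|$. It turns out that the covering radius controls them too.

\begin{theorem}\label{coef}
There is an absolute constant $C$ such that $|a_n|,|b_n|\le C$ for all $f\in\SL$ and all $n\ge1$. Furthermore,
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\,\max\{|a_n|,|b_n|\}\le\sqrt{2\log(1/d_f)}\le2 .
\end{equation}
For each $f\in\SL$ the inequalities~\eqref{bieb} hold for all $n\ge n_0(f)$.
\end{theorem}

\begin{remark}
The last assertion is to Conjecture~\ref{c2} what Hayman's theorem~\cite{Ha} was to the Bieberbach conjecture. We do not prove~\eqref{bieb} for every $n$.
\end{remark}

The argument behind Theorem~\ref{cover} also gives the sharp form of~\eqref{hs}.

\begin{theorem}\label{ext}
If $f\in\Sigma_H$, then
\[
\diam E_f\le2\pi,\qquad \max_{w\in E_f}|w-c_0|\le\kappa:=2\max_{0\le t\le\pi}t\sin t=3.639\ldots
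\]
Both bounds are attained. Hence the best constants in~\eqref{hs} are $2\pi$ and $\kappa$, respectively.
\end{theorem}

The covering theorems are obtained by converting the sign of a normal derivative on a circle into a bound for an integral mean. Iwaniec, Kovalev and Onninen~\cite{IKO1,IKO2} use Cauchy data in this way for harmonic mappings of annuli, where the sign is known along an entire circle. Here it is known at one or two points only. Theorem~\ref{coef} rests on an area estimate on the cylinder. From that estimate we extract information about a singular boundary measure by means of Green's formula, much as Aleksandrov measures are recovered from the Nevanlinna counting function in~\cite{NS}.

\section{Extremal Mappings}

The examples below are shears in the sense of Clunie and Sheil-Small~\cite{CS}.

\subsection{The Logharmonic Koebe Function}\label{exk}
We recall why $f_0$ is univalent. It satisfies~\eqref{lh} with $\omega(z)=z$, and it has the same argument as the conformal map $K(z)=z/(1-z)^2$. In the local coordinate $\zeta=\log K(z)$,
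\[
\frac{\partial\log|f_0|}{\partial\re\zeta}
=\re\frac{1+4z/(1-z)^2}{zK'(z)/K(z)}=\re\frac{1+z}{1-z}>0 .
\]
So $f_0\circ K^{-1}$ preserves arguments and its modulus increases strictly along each ray of the starlike domain $K(\D)$. Hence $f_0\in\SL$. The negative values of $f_0$ are taken only on $(-1,0)$, and they fill the interval $(-e^{-2},0)$. Thus $f_0$ omits $-e^{-2}$.

\subsection{Mappings that Omit a Segment}\label{exs}
Fix $0<\gamma<\pi$. The harmonic measure of the arc $\{e^{i\theta}\colon|\theta|<\gamma\}$ in $\Delta$ is
\[
\Omega(z)=\frac\gamma\pi+\frac2\pi\sum_{n\ge1}\frac{\sin n\gamma}{n}\re z^{-n}.
\]
Define $F_\gamma=u+iv$ by
\[
u=\re\Big(z-\frac1z\Big)+2\cos\gamma\,\log|z|+2\pi\sin\gamma\;\Omega(z),\qquad v=\im\Big(z+\frac1z\Big).
\]
The variable $\zeta=z+1/z$ ranges over $\C\setminus[-2,2]$, and $v=\im\zeta$. Locally $u=\re\varphi$ with $\varphi$ analytic and
\[
z\varphi'(z)=\zeta+2\cos\gamma-\frac{4\sin^2\gamma}{\zeta-2\cos\gamma}=\frac{\zeta^2-4}{\zeta-2\cos\gamma}.
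\]
Consequently
\[
\frac{\partial u}{\partial\re\zeta}=\re\frac{z^2-1}{z^2-2z\cos\gamma+1}
=\frac12\re\Big(\frac{z+e^{i\gamma}}{z-e^{i\gamma}}+\frac{z+e^{-i\gamma}}{z-e^{-i\gamma}}\Big)>0 .
\]
Since $u=\re\zeta+O(\log|\zeta|)$ at infinity, each horizontal line with $\im\zeta\ne0$ is mapped bijectively onto itself. The rays $(-\infty,-2)$ and $(2,\infty)$ are mapped bijectively onto $(-\infty,0)$ and $(2\pi\sin\gamma,\infty)$. Therefore $F_\gamma\in\Sigma_H$, with
\begin{equation}\label{segment}
E_{F_\gamma}=[0,2\pi\sin\gamma],\qquad c_0=2\gamma\sin\gamma .
\end{equation}

\section{Cauchy Data at a Point of Contact}

\subsection{The Normal Derivative}
We use the following classical formula. The subscript $\rho$ denotes the radial derivative.

\begin{lemma}\label{normal}
Let $w$ be a real function that is harmonic in $\D$ and smooth in $\overline\D$. If $w|_\T$ has an extremum at $y$, then
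\[
w_\rho(y)=-2\int_\T\frac{w(x)-w(y)}{|x-y|^2}\,dm(x).
\]
If instead $w$ is bounded and harmonic in $\Delta$ and smooth up to $\T$, the formula holds with the opposite sign.
\end{lemma}

\begin{proof}
By Poisson's formula,
\[
\frac{w(\rho y)-w(y)}{1-\rho}=(1+\rho)\int_\T\frac{w(x)-w(y)}{|x-\rho y|^2}\,dm(x).
\]
The integrand is bounded, because $w(x)-w(y)=O(|x-y|^2)$ and $|x-y|\le2|x-\rho y|$. Let $\rho\to1$. The exterior case follows by reflection in $\T$.
\end{proof}

\subsection{One Point of Contact: the Inequality in Theorem~\ref{cover}}
For $f\in\SL$ put
\begin{equation}\label{upsi}
\psi(z)=\sum_{n\ge1}(a_n+b_n)z^n,\qquad u=\log|f|=\log|z|+\re\psi .
\end{equation}
Fix $0<r<1$. Let $c_r$ be the minimum of $\re\psi(rx)$ over $x\in\T$, attained at $y_r$. The image of $r\D$ is a Jordan domain containing $0$. The largest disk about $0$ inside it has radius $|f(ry_r)|=re^{c_r}$. These domains exhaust $f(\D)$, so
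\begin{equation}\label{dinf}
\log d_f=\lim_{r\to1}c_r=\inf_\D\re\psi .
\end{equation}
By univalence, points outside $r\D$ are mapped outside that disk. Hence $u(\rho y_r)\ge u(ry_r)$ for $r<\rho<1$, and therefore $u_\rho(ry_r)\ge0$. Lemma~\ref{normal}, applied to $w(z)=\re\psi(rz)$, turns this into
\begin{equation}\label{contact}
\int_\T\frac{\re\psi(rx)-c_r}{|x-y_r|^2}\,dm(x)\le\frac12 .
\end{equation}
The numerator is nonnegative with mean $-c_r$, and the denominator is at most $4$. Thus $c_r\ge-2$, and $d_f\ge e^{-2}$ by~\eqref{dinf}. The case of equality is treated in Section~\ref{equality}.

We have also shown that $2+\re\psi$ is a positive harmonic function, with value $2$ at the origin. The inequalities of Harnack and Carath\'eodory now give Corollary~\ref{growth}. For $f_0$ we have $\psi=4z/(1-z)$, so its bounds are attained.

\subsection{Two Points of Contact: Proof of Theorem~\ref{ext}}
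Sharpness follows from~\eqref{segment}: take $\gamma=\pi/2$ for the first bound, and the maximizer of $\gamma\sin\gamma$ for the second.

To prove the bounds, let $r>1$ and consider
\[
F(z)=\frac{f(rz)-c_0-A\log r}{r}=z+\frac Ar\log|z|+O(1/|z|),\qquad|z|>1/r .
\]
The set $F(\Delta)$ is the exterior of the Jordan curve $F(\T)$. So $(E_f-c_0-A\log r)/r$ lies in the convex hull of this curve. Put
\[
u=\re F,\qquad M=\max_\T u=u(y),\qquad -L=\min_\T u=u(y').
\]
It suffices to show that $M+L\le2\pi$ and $M\le\kappa$. Indeed, we may apply this to all rotations of $f$ and then let $r\to1$.

By univalence, the ring $1/r<|z|<1$ is mapped into the interior of the curve $F(\T)$. Hence $-L\le u\le M$ in this ring, and
\begin{equation}\label{signs}
u_\rho(y)\ge0,\qquad u_\rho(y')\le0 .
\end{equation}
In $\Delta$ we can write
\[
u(\rho e^{i\theta})=(\rho-\rho^{-1})\cos\theta+a\log\rho+w(\rho e^{i\theta}),\qquad a=\re A/r,
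\]
where $w$ is harmonic, equals $u$ on $\T$, and vanishes at infinity. In particular $u$ has mean zero on $\T$. If $u\equiv0$ on $\T$ there is nothing to prove. Otherwise $M,L>0$, and we set
\[
W=M+L,\qquad\gamma=\frac{\pi L}{W}\in(0,\pi),\qquad s(\theta)=\frac{M-u(e^{i\theta})}{W}.
\]
Then $0\le s\le1$ and $\int_0^{2\pi}s\,d\theta=2(\pi-\gamma)$. Among such functions, the integral of $s(\theta)|e^{i\theta}-y|^{-2}$ is smallest for the indicator of the arc centered at $-y$. Therefore
\[
\int_0^{2\pi}\frac{s(\theta)\,d\theta}{|e^{i\theta}-y|^2}\ge\int_\gamma^{2\pi-\gamma}\frac{d\theta}{4\sin^2(\theta/2)}=\cot\frac\gamma2 .
\]
In the same way, the integral of $(1-s(\theta))|e^{i\theta}-y'|^{-2}$ is at least $\tan(\gamma/2)$. Lemma~\ref{normal} and~\eqref{signs} give
\[
0\le2+a-\frac W\pi\cot\frac\gamma2,\qquad 0\ge-2+a+\frac W\pi\tan\frac\gamma2 .
\]
Subtracting, we eliminate $a$ and obtain $W\le2\pi\sin\gamma\le2\pi$. Finally,
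\[
M=\frac{\pi-\gamma}{\pi}\,W\le2(\pi-\gamma)\sin(\pi-\gamma)\le\kappa .
\]
This proves Theorem~\ref{ext}.\qed

\section{Proof of Theorem~\ref{coef} and the Case of Equality}

Fix $f\in\SL$, and let $u$ and $\psi$ be as in~\eqref{upsi}. From now on $C$ denotes an absolute constant that may change from line to line.

\subsection{Two Measures on the Circle}
The positive harmonic function $U=2+\re\psi$ is the Poisson integral of a measure $\mu$ of mass $2$. By~\eqref{dinf}, the measure $\mu-(2+\log d_f)\,m$ is nonnegative. So the singular part $\mu_s$ of $\mu$ satisfies
\begin{equation}\label{mass}
\mu_s(\T)\le\log(1/d_f).
\end{equation}
We put
\begin{equation}\label{Phi}
\Phi(z)=1+z\psi'(z)=1+2\sum_{n\ge1}n\,\hat\mu(n)z^n,\qquad\hat\mu(n)=\int_\T\bar x^{\,n}\,d\mu(x),
\end{equation}
and note that
\begin{equation}\label{ubound}
|\nabla u|=\frac{|\Phi|}{|z|},\qquad \log|z|-2\le u(z)<\frac4{1-|z|}.
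\end{equation}

The second measure comes from the dilatation. Let $H=1+\sum na_nz^n$ and $G=\sum nb_nz^n$, so that $H+G=\Phi$. Equation~\eqref{lh} says that $G=\omega H$. In particular $\omega(0)=0$. The function $P=1/(1+\omega)$ has $P(0)=1$ and $\re P>1/2$. Hence there is a probability measure $\sigma$ on $\T$ such that
\begin{equation}\label{HG}
P(z)=\int_\T\frac{d\sigma(s)}{1-\bar sz},\qquad H=\Phi P,\qquad G=\Phi\,(1-P).
\end{equation}
Define
\[
k(z)=\int_\T\frac{d\sigma(s)}{|s-z|^2}\in(0,\infty],\qquad|z|\le1 .
\]
Since $1-P=\omega P$, the Cauchy--Schwarz inequality gives, for $z,z'\in\D$,
\begin{equation}\label{Pk}
|1-P|\le|P|\le\sqrt k,\qquad|P(z)-P(z')|\le|z-z'|\sqrt{k(z)k(z')}.
\end{equation}
Also $2\re P-1=(1-|z|^2)k$, so the Jacobian of $f$ satisfies
\[
\frac{J_f}{|f|^2}=\frac{|H|^2-|G|^2}{|z|^2}=(1-|z|^2)\,k\,|\nabla u|^2 .
\]
Because $f$ is injective, the change of variables $w=f(z)$ yields the \emph{area estimate}
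\begin{equation}\label{area}
\iint_\D\chi(u)\,(1-|z|^2)\,k\,|\nabla u|^2\le\iint_\C\frac{\chi(\log|w|)}{|w|^2}=2\pi\int_\R\chi
\end{equation}
for every Borel function $\chi\ge0$.

\subsection{Two Integral Inequalities}
The first inequality says that $\sigma$ cannot concentrate near the places where $|f|$ is large.

\begin{proposition}\label{p1}
If $0<t<r<1$ and $c\ge8/(1-t)$, then
\begin{equation}\label{p1a}
\Big(1-\frac{t^2}{r^2}\Big)\int_\T\big(u(rx)-c\big)^+\,k\Big(\frac{tx}r\Big)\,dm(x)\le\frac{1-t^2}{2t}.
\end{equation}
Consequently,
\begin{equation}\label{p1b}
\int_\T k(tx)\,d\mu_s(x)\le\frac1{2t},\qquad0<t<1 .
\end{equation}
\end{proposition}

The second allows us to replace $P$ by a function that is analytic across $\T$. Write
\[
\tau_N=1-2^{-N},\qquad R_\delta=\{z\colon\delta\le1-|z|\le2\delta\},\quad0<\delta\le1/4 .
\]
On $R_\delta$ we have $u>-3$ by~\eqref{ubound}. Put
\[
\varepsilon(\delta)=\iint_{R_\delta}\frac{(1-|z|^2)\,k\,|\nabla u|^2}{(u+4)^2}.
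\]
By~\eqref{area}, the same integral over $\{u>-3\}$ is at most $2\pi$. Hence
\begin{equation}\label{eps}
\varepsilon(\delta)\le2\pi,\qquad\lim_{\delta\to0}\varepsilon(\delta)=0 .
\end{equation}

\begin{proposition}\label{p2}
For all integers $N\ge1$ and all $0<\delta\le1/4$,
\[
\iint_{R_\delta}|\Phi(z)|\,|P(z)-P(\tau_Nz)|\le C\big(2^N\sqrt{\varepsilon(\delta)}+2^{-N}\big).
\]
\end{proposition}

Both propositions are proved in Section~\ref{props}.

\subsection{Equality in Theorem~\ref{cover}}\label{equality}
By Section~\ref{exk}, the rotations of $f_0$ give equality. Conversely, suppose $d_f=e^{-2}$. Then $c_r\to-2$, and the nonnegative measures $(\re\psi(rx)-c_r)\,dm(x)$ converge weakly to $\mu$. Choose a sequence $r\to1$ along which $y_r$ converges to some $y\in\T$. From~\eqref{contact} we get
\[
\int_\T\frac{d\mu(x)}{|x-y|^2+\eta}\le\frac12
\]
for every $\eta>0$, and hence also for $\eta=0$. As $\mu(\T)=2$, this forces $\mu=2\delta_{-y}$.

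After a rotation, $\mu=2\delta_1$ and $\Phi=(1+z)^2/(1-z)^2$. Now~\eqref{p1b} and Fatou's lemma give $k(1)\le1/4$. This is possible only if $\sigma=\delta_{-1}$, that is, $P=1/(1+z)$. By~\eqref{HG},
\[
H=\frac{1+z}{(1-z)^2},\qquad G=zH .
\]
So $na_n=2n+1$ and $nb_n=2n-1$, which means that $f=f_0$.\qed

\subsection{The Coefficients}
Let $[F]_n$ denote the $n$th Taylor coefficient of a function $F$ analytic in $\D$. For $n\ge4$ we have $|z|^{-n}\le16$ on $R_{1/n}$. Averaging Cauchy's estimate over the circles in this ring gives
\[
\frac1n\big|[F]_n\big|\le C\iint_{R_{1/n}}|F| .
\]
Set $P_N(z)=P(\tau_Nz)$. By~\eqref{HG} and Proposition~\ref{p2}, for $n\ge4$,
\begin{equation}\label{error}
\Big|a_n-\frac{[\Phi P_N]_n}n\Big|=\Big|b_n-\frac{[\Phi(1-P_N)]_n}n\Big|\le C\big(2^N\sqrt{\varepsilon(1/n)}+2^{-N}\big).
\end{equation}
Let $Q=\sum q_jz^j$ stand for either $P_N$ or $1-P_N$. Then $|q_j|\le\tau_N^{\,j}$, and by~\eqref{Phi},
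\begin{equation}\label{main}
\frac{[\Phi Q]_n}n=\frac{q_n}n+2\sum_{j=0}^{n-1}\Big(1-\frac jn\Big)q_j\,\hat\mu(n-j).
\end{equation}

Take $N=1$. Then~\eqref{main} is at most $9$ in modulus, and~\eqref{error} is bounded in view of~\eqref{eps}. Thus $|a_n|,|b_n|\le C$ for $n\ge4$. For $n\le3$ the same follows directly from~\eqref{Phi} and~\eqref{HG}.

Next fix any $N$ and let $n\to\infty$. Since $\sum j|q_j|<\infty$, the expression~\eqref{main} equals
\[
2\int_\T\bar x^{\,n}Q(x)\,d\mu(x)+o(1).
\]
By the Riemann--Lebesgue lemma, $\mu$ may be replaced here by $\mu_s$. Using \eqref{Pk}, the Cauchy--Schwarz inequality and~\eqref{p1b}, we find
\[
\limsup_{n\to\infty}\frac{|[\Phi Q]_n|}n\le2\int_\T\sqrt{k(\tau_Nx)}\,d\mu_s(x)\le\sqrt{2\mu_s(\T)/\tau_N}.
\]
Together with~\eqref{mass}, \eqref{eps} and~\eqref{error}, this gives
\[
\limsup_{n\to\infty}\,\max\{|a_n|,|b_n|\}\le\sqrt{2\log(1/d_f)/\tau_N}+C2^{-N}.
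\]
Letting $N\to\infty$ proves~\eqref{limsup}.

If $f$ is a rotation of $f_0$, then~\eqref{bieb} holds with equality for all $n$. Otherwise $d_f>e^{-2}$ by Theorem~\ref{cover}. The upper limit in~\eqref{limsup} is then strictly less than $2$, so~\eqref{bieb} holds for all large $n$. Theorem~\ref{coef} is thereby reduced to the two propositions.\qed

\section{Proof of Propositions~\ref{p1} and~\ref{p2}}\label{props}

\begin{proof}[Proof of Proposition~\ref{p1}]
Let $\Gamma$ be a smooth convex function on $\R$ that vanishes on $(-\infty,c]$ and satisfies $0\le\Gamma'\le1$. The function $w=\Gamma(u)$ is smooth in $\D$, and its Laplacian is $\Gamma''(u)|\nabla u|^2\ge0$. By~\eqref{ubound}, $w$ vanishes outside the ring
\begin{equation}\label{ring}
1-|z|<4/c\le(1-t)/2 .
\end{equation}
Fix $s\in\T$. Then $w(ts)=0$, and Green's formula in the disk $r\D$ reads
\begin{equation}\label{green}
\int_\T\frac{r^2-t^2}{|rx-ts|^2}\,w(rx)\,dm(x)=\frac1{2\pi}\iint_{r\D}\mathcal G_r(ts,z)\,\Gamma''(u)|\nabla u|^2 .
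\end{equation}
Here $\mathcal G_r$ is the Green function of $r\D$. It is dominated by that of $\D$:
\[
\mathcal G_r(ts,z)\le\frac12\log\Big(1+\frac{(1-t^2)(1-|z|^2)}{|z-ts|^2}\Big)\le\frac{(1-t^2)(1-|z|^2)}{2|z-ts|^2}.
\]
If $z=\rho x$, with $x\in\T$, lies in the ring~\eqref{ring}, then $\rho-t\ge1-\rho$. Hence
\[
|z-ts|^2=(\rho-t)^2+\rho t|x-s|^2\ge t\big((1-\rho)^2+\rho|x-s|^2\big)=t|z-s|^2 .
\]
Insert these bounds in~\eqref{green} and integrate with respect to $d\sigma(s)$. Since $|rx-ts|=r|s-tx/r|$, the result is
\[
\Big(1-\frac{t^2}{r^2}\Big)\int_\T w(rx)\,k\Big(\frac{tx}r\Big)\,dm(x)
\le\frac{1-t^2}{4\pi t}\iint_\D\Gamma''(u)(1-|z|^2)\,k\,|\nabla u|^2 .
\]
By~\eqref{area}, the last integral is at most $2\pi\int\Gamma''\le2\pi$. Letting $\Gamma(u)$ tend uniformly to $(u-c)^+$ proves~\eqref{p1a}.

Now keep $t$ and $c$ fixed, and let $r\to1$. We have
\[
(u(rx)-c)^+=U(rx)-\min\{U(rx),\,c+2-\log r\}.
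\]
The measures $U(rx)\,dm$ converge weakly to $\mu$. By Fatou's theorem, the minimum converges boundedly almost everywhere to $\min\{U^*,c+2\}$, where $U^*$ is the density of the absolutely continuous part of $\mu$. So $(u(rx)-c)^+dm$ converges weakly to a measure that dominates $\mu_s$. Since $k(tx/r)\to k(tx)$ uniformly on $\T$, inequality~\eqref{p1b} follows.
\end{proof}

In the second proof we compare $P(z)$ with its value at a point deeper inside the disk. The depth is chosen according to the size of $u(z)$.

\begin{proof}[Proof of Proposition~\ref{p2}]
For $j\ge1$ write
\[
P_j(z)=P(\tau_jz),\qquad k_j(z)=k(\tau_jz),\qquad X_j=\{z\in\D\colon u(z)>2^{j+4}\}.
\]

\medskip\noindent\textsc{Step 1: a bound on circles.} We claim that for all $j\ge1$ and $0<r<1$,
\begin{equation}\label{circle}
\int_\T\big(u\,k_j\one_{X_j}\big)(rx)\,dm(x)\le12 .
\end{equation}
Put $\ell=2^{-j}$. By~\eqref{ubound}, the circle $r\T$ misses $X_j$ unless $1-r<\ell/4$, so we assume this. Let $t=\tau_jr^2$ and $c=8/\ell$. Then $\ell\le1-t\le3\ell/2$, and therefore
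\[
c\ge\frac8{1-t},\qquad t\ge\frac14,\qquad1-t^2\le3\ell,\qquad1-\frac{t^2}{r^2}\ge\ell .
\]
Moreover, $k(tx/r)=k_j(rx)$, and $u-c\ge u/2$ on $X_j$. Thus~\eqref{p1a} implies~\eqref{circle}.

\medskip\noindent\textsc{Step 2: a pointwise bound.} For $s\in\T$ and $z\in\D$,
\[
|s-\tau_jz|\le|s-\tau_{j+1}z|+2^{-j-1}\le2|s-\tau_{j+1}z| .
\]
Hence $k_{j+1}\le4k_j$. Clearly also $k_j\le4^j$. From~\eqref{Pk} we obtain
\[
|P_{j+1}-P_j|\le2^{-j}k_j,\qquad|P-P_j|\le2^{-j}\sqrt{k\,k_j}\le\sqrt k .
\]
Outside $X_N$ we use $|P-P_N|\le\sqrt k$. At a point of $X_j\setminus X_{j+1}$ with $j\ge N$ we write
\[
P-P_N=(P-P_j)+\sum_{N\le i<j}(P_{i+1}-P_i)
\]
and observe that the point belongs to $X_i$ for every $i$ in the sum. Altogether,
\begin{equation}\label{split}
|P-P_N|\le V\sqrt k+\sum_{j\ge N}2^{-j}k_j\one_{X_j},
\end{equation}
where
\[
V=\one_{\D\setminus X_N}+\sum_{j\ge N}2^{-j}\sqrt{k_j}\,\one_{X_j\setminus X_{j+1}} .
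\]

\medskip\noindent\textsc{Step 3: the first term of~\eqref{split}.} The terms of $V$ live on disjoint sets. On $X_j\setminus X_{j+1}$ we have $(u+4)^2\le4u^2\le2^{j+7}u$. Since $u>-3$ on $R_\delta$, it follows that
\[
(u+4)^2V^2\le C4^N+2^7\sum_{j\ge N}2^{-j}u\,k_j\one_{X_j}\qquad\text{on }R_\delta .
\]
By~\eqref{circle}, the integral of the right side over $R_\delta$ is at most $C4^N\delta$. On $R_\delta$ we also have $|\Phi|\le|\nabla u|$ and $\delta\le1-|z|^2$. The Cauchy--Schwarz inequality gives
\[
\iint_{R_\delta}|\Phi|\,V\sqrt k\le\sqrt{\varepsilon(\delta)}\,\Big(\frac1\delta\iint_{R_\delta}(u+4)^2V^2\Big)^{1/2}\le C2^N\sqrt{\varepsilon(\delta)} .
\]

\medskip\noindent\textsc{Step 4: the second term of~\eqref{split}.} Since $U=2+\re\psi$ is positive, $|\psi'|\le2U/(1-|z|^2)$. On $R_\delta$ we have $U\le u+3$. Hence on $R_\delta\cap X_j$, where $u>32$,
\[
\delta|\Phi|\le\delta+2(u+3)\le3u .
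\]
A final application of~\eqref{circle} yields
\[
\sum_{j\ge N}2^{-j}\iint_{R_\delta}|\Phi|\,k_j\one_{X_j}\le\frac3\delta\sum_{j\ge N}2^{-j}\iint_{R_\delta}u\,k_j\one_{X_j}\le C2^{-N}.
\]
Adding the estimates of Steps 3 and 4 completes the proof.
\end{proof}

\end{document}
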